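\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\unitq}{{\mathbb{H}_1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bq}{{\bar{\mathbf{q}}}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eone}{\mathbf{e}_1}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{Tr}

\title{Quaternions in collective dynamics:\\ a short proof of the macroscopic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

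\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the (formal) macroscopic limit obtained by Degond, Frouvelle, Merino-Aceituno and Trescases for self-propelled agents that align their body attitudes. Each attitude differs from the mean one by a rotation, and we take the first moment of the kinetic equation with respect to the axis of this rotation. The collision operator becomes a Sturm--Liouville operator on an interval. The transport term becomes, at each angle of rotation, the left-hand side of the macroscopic equation. One integration by parts then gives the theorem with its explicit constants. No elliptic problem on the group has to be solved, and the Generalised Collision Invariants do not have to be characterised.
\end{abstract}

\paragraph{Keywords:} Body attitude coordination; quaternions; hydrodynamic limit; Sturm--Liouville operator; self-organised hydrodynamics.

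\paragraph{AMS Subject Classification:} 35Q92, 82C22, 82C70, 92D50.

\section{Introduction}

This paper concerns a large group of agents, each of which has a position in $\R^3$ and a body attitude, encoded by a unitary quaternion. An agent moves along the first axis of its body and turns, with some noise, towards the mean attitude of its neighbours. The model is due to Degond, Frouvelle, Merino-Aceituno and Trescases \cite{DFMT}. Their main result, \cite[Th.~4.1]{DFMT}, identifies the equations that govern the density and the mean attitude at large scales: the Self-Organised Hydrodynamics based on Quaternions (SOHQ).

The \textbf{main contribution} here is a simpler proof of that theorem, with the same equations and the same constants. It rests on two identities for a single averaging operator (Props.~\ref{prop:collision} and \ref{prop:transport}). It uses no result from Ref.~\cite{DFMT}; the tools are calculus on the sphere and elementary Hilbert space theory.

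\medskip

The difficulty in this kind of limit is that only the mass is conserved, so no conservation law provides the equation for the mean attitude. Degond and Motsch \cite{DM} overcame it for the Vicsek model by introducing the Generalised Collision Invariants (GCI). Their method was carried over to rotation matrices in Ref.~\cite{DFM}, to quaternions in Ref.~\cite{DFMT}, and to nematic alignment on spheres in Ref.~\cite{DMA}. The lecture notes \cite{notes} give a unified and simplified account of Refs.~\cite{DFM,DFMT} and add a jump model, whose GCI are explicit. Rotations in any dimension are treated through representation theory in Ref.~\cite{DDF} for the jump model, and in Ref.~\cite{DF} for the Fokker--Planck model. For velocity alignment, Refs.~\cite{ABCD,BC} obtain the invariants from the linearised collision operator and reduce them to one scalar function by symmetry.

For the Fokker--Planck models, these works first construct test functions by solving an elliptic equation in the orientation or velocity variable, and then determine their shape. We proceed in the opposite order. We reduce the kinetic equation to one variable, and we use the reduced \emph{solution} as a test function in the ordinary differential equation that appears in the statement of the theorem. We keep the basic idea of Ref.~\cite{DM}, which is to centre the computation at the mean attitude of the solution itself.

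\medskip

Sec.~\ref{sec:discussion} presents the equations. The theorem is stated and proved in Sec.~\ref{sec:hydro}, and the proof is compared with the earlier ones in Sec.~\ref{sec:comparison}. The appendix checks three classical formulas.

\section{Discussion of the main result}\label{sec:discussion}

\subsection{Preliminaries on quaternions}

We view the quaternions $\mathbb{H}$ as $\R^4$, with inner product $\q\cdot\p=\Real(\q\p^*)$, and the purely imaginary ones as vectors of $\R^3$. The unit sphere $\unitq$ carries its usual metric, its measure $\ud\q$ and the operators $\nabla_\q$, $\Delta_\q$. Multiplication by an element of $\unitq$ is an isometry. A unit vector $\eone\in\R^3$ is fixed, and an agent with attitude $\q\in\unitq$ has velocity $\eone(\q)=\q\eone\q^*$.

Given $\p\in\unitq$, every $\q\in\unitq\setminus\{\pm\p\}$ can be written uniquely as
\begin{equation}\label{eq:polar}
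\q=(r+s\n)\p,\qquad r=\cos\tfrac\theta2,\quad s=\sin\tfrac\theta2,\quad \theta\in(0,2\pi),\quad \n\in\mathbb{S}^2 .
\end{equation}
So $\theta$ and $\n$ are the angle and the axis of the rotation that takes $\p$ to $\q$, and $r=\q\cdot\p$. Throughout, $s=\sqrt{1-r^2}$ and $\theta$ are regarded as functions of $r\in(-1,1)$, a prime means $\ud/\ud r$, and
\[
\E[\,\cdot\,]=\frac1{4\pi}\int_{\mathbb{S}^2}\cdot\ \ud\n
\]
is the average over the axis at fixed angle. We will use the following classical formulas (see App.~\ref{app}).

\begin{itemize}
\item[i)] \emph{Polar coordinates.} For functions $\mu=\mu(r)$ and $u=u(\q)$,
\begin{equation}\label{eq:laplace}
\ud\q=s\,\ud r\,\ud\n,\qquad
\nabla_\q\cdot(\mu\nabla_\q u)=\frac1s\,\pa_r\big(s^3\mu\,\pa_r u\big)+\frac{\mu}{s^2}\,\Delta_\n u .
\end{equation}
\item[ii)] \emph{Rodrigues' formula.} With $\Omega=\eone(\p)$,
\begin{equation}\label{eq:rodrigues}
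\eone(\q)=\cos\theta\;\Omega+2rs\;\n\times\Omega+(1-\cos\theta)(\n\cdot\Omega)\,\n .
\end{equation}
\item[iii)] \emph{Moments of the axis.} For $\xi\in\R^3$ and a $3\times3$ matrix $A$,
\begin{equation}\label{eq:moments}
\E[(\n\cdot\xi)\,\n]=\frac{\xi}{3},\qquad
\E[(\n\cdot\xi)(\n\cdot A\n)\,\n]=\frac{A\xi+A^t\xi+(\tr A)\,\xi}{15}.
\end{equation}
\end{itemize}

\subsection{The kinetic equation and the SOHQ}

Let $\nu,D>0$ be the intensities of the alignment and of the noise, and let $d=D/\nu$. The rescaled kinetic equation of Ref.~\cite{DFMT} for the distribution $f^\eps(t,x,\q)\ge0$ reads
\begin{gather}
Tf^\eps=\frac1\eps\,\Gamma(f^\eps)+R^\eps,\qquad Tf:=\pa_tf+\nabla_x\cdot(\eone(\q)f),\label{eq:kinetic}\\
\Gamma(f):=-\nu\,\nabla_\q\cdot\big((\bq_f\cdot\q)\,(P_{\q^\perp}\bq_f)\,f\big)+\frac D4\,\Delta_\q f .\nonumber
\end{gather}
Here $R^\eps$ is a remainder, which is $\mathcal{O}(\eps)$ in Ref.~\cite{DFMT}; $P_{\q^\perp}$ is the orthogonal projection on $\q^\perp$; and $\bq_f$ is a unit eigenvector for the largest eigenvalue of
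\[
Q_f=\int_\unitq\big(\q\otimes\q-\tfrac14\Id\big)f\,\ud\q .
\]
If this eigenvalue is multiple, any choice of $\bq_f$ is allowed. For $\p\in\unitq$ we set
\begin{equation}\label{eq:M}
M_\p(\q)=\mu(\q\cdot\p),\qquad \mu(r)=\frac1Z\exp\Big(\frac2d\Big(r^2-\frac14\Big)\Big),
\end{equation}
where $Z$ makes $M_\p$ a probability density. By Eq.~\eqref{eq:laplace}, $Z$ does not depend on $\p$. Observe that $\mu'=\frac4d\,r\mu$, and that $Z\mu(r)$ equals
\[
m(\theta):=\exp\big(d^{-1}(\tfrac12+\cos\theta)\big).
\]

For a field $\bq(t,x)\in\unitq$ and a partial derivative $\pa$, the relative derivative $\pa_\rel\bq=(\pa\bq)\bq^*$ is a vector of $\R^3$, because $\bq\cdot\pa\bq=0$. For $\xi\in\R^3$ we put
\[
\nabla_{x,\rel}\bq\;\xi=(\pa_{x_i,\rel}\bq\cdot\xi)_{i=1,2,3},\qquad
\nabla_{x,\rel}\cdot\bq=\sum_{i=1}^3(\pa_{x_i,\rel}\bq)_i .
\]
The SOHQ is the system
\begin{align}
&\pa_t\rho+\nabla_x\cdot(c_1\eone(\bq)\rho)=0,\label{eq:mass}\\
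&\rho\big(\pa_t\bq+c_2(\eone(\bq)\cdot\nabla_x)\bq\big)+c_3\big[\eone(\bq)\times\nabla_x\rho\big]\bq\nonumber\\
&\qquad\qquad+c_4\,\rho\big[\nabla_{x,\rel}\bq\;\eone(\bq)+(\nabla_{x,\rel}\cdot\bq)\,\eone(\bq)\big]\bq=0.\label{eq:attitude}
\end{align}

\subsection{The function $h$}

The constants $c_2$ and $c_4$ are expressed through the solution $h$ of
\begin{equation}\label{eq:ode}
\LL h=r\ \text{ on }(-1,1),\qquad
\LL k:=\frac1w\,(s^2w\,k')'-\Big(3+\frac4d\,r^2\Big)k,\qquad w:=s^3\mu .
\end{equation}
Once multiplied by $(1-r^2)^{3/2}e^{2r^2/d}$, this is the differential equation of \cite[Sec.~4.3]{DFMT}, and we understand it in the same variational sense. Let
\[
(k,l)=\int_{-1}^1 k\,l\,w\,\ud r,\qquad
a(k,l)=\int_{-1}^1\Big[s^2k'l'+\Big(3+\frac4d\,r^2\Big)k\,l\Big]w\,\ud r .
\]
The locally absolutely continuous functions $k$ with $a(k,k)<\infty$ form a Hilbert space $H$ with inner product $a$; it is the space $H_{(-1,1)}$ of Ref.~\cite{DFMT}. We also write $r$ for the identity function on $(-1,1)$.

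\begin{lemma}[Definition of $h$]\label{lem:h}
There is a unique $h\in H$ such that
\begin{equation}\label{eq:weak}
a(h,k)=-(r,k)\qquad\text{for all }k\in H .
\end{equation}
The function $h$ is odd, and $(r,h)<0$.
\end{lemma}

\begin{proof}
The linear form $k\mapsto(r,k)$ is continuous and non-zero on $H$, so the Riesz theorem gives a unique solution $h$, and $h\neq0$. As $s$ and $w$ are even, $r\mapsto-h(-r)$ is a solution too, so $h$ is odd. Finally, $(r,h)=-a(h,h)<0$.
\end{proof}

No other property of $h$ will be needed.

\section{Hydrodynamic limit}\label{sec:hydro}

The theorem of Ref.~\cite{DFMT} is formal: the limit of $f^\eps$ is supposed to exist, with as much convergence and regularity as the computation requires. We also take the convergence as a hypothesis, and we specify how much is enough.

Let $\eps\to0$ along a sequence. Let $f^\eps\geq0$ be solutions of Eq.~\eqref{eq:kinetic}, of class $C^1$ in $(t,x)$ and $C^2$ in $\q$. The following conditions are understood in $L^2(\unitq)$ at each fixed $(t,x)$, with no uniformity in $(t,x)$:
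\begin{itemize}
\item[(A1)] $f^\eps$ converges weakly to some $f$, $Tf^\eps$ is bounded, and $R^\eps\to0$;
\item[(A2)] $Tf^\eps$ converges weakly to $Tf$.
\end{itemize}
For a weight $\sigma$ on $(0,\pi)$ with non-zero integral, we write
$\langle g\rangle_\sigma=\int_0^\pi g\,\sigma\,\ud\theta\big/\int_0^\pi\sigma\,\ud\theta$.

\begin{theorem}[Macroscopic limit]\label{th:main}
Under (A1), the limit has the form
\[
f(t,x,\q)=\rho(t,x)\,M_{\bq(t,x)}(\q),\qquad \rho(t,x)\ge0,\quad \bq(t,x)\in\unitq .
\]
If in addition $\rho$ and $\bq$ are of class $C^1$ and (A2) holds, then they solve Eqs.~\eqref{eq:mass}--\eqref{eq:attitude} with
\[
c_1=\frac23\Big\langle\frac12+\cos\theta\Big\rangle_{m\sin^2(\theta/2)},\quad
c_2=\frac15\langle1+4\cos\theta\rangle_W,\quad
c_3=\frac d2,\quad
c_4=\frac15\langle1-\cos\theta\rangle_W,
\]
where the weight $W(\theta)=m(\theta)\sin^4(\theta/2)\,h(\cos(\theta/2))\cos(\theta/2)$ has non-zero integral.
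\end{theorem}

We introduce the averaging operator in Sec.~\ref{sec:average}, and apply it to the two sides of the kinetic equation in Secs.~\ref{sec:collision} and \ref{sec:transport}. The theorem follows in Sec.~\ref{sec:limit}.

\subsection{Fokker--Planck formulation and average over the axis}\label{sec:average}

Since $\nabla_\q\log M_\p=\frac4d(\p\cdot\q)P_{\q^\perp}\p$ and $D/d=\nu$, we have
\begin{equation}\label{eq:FP}
\Gamma(f)=\frac D4\,C_{\bq_f}f,\qquad
C_\p f:=\nabla_\q\cdot\Big(M_\p\nabla_\q\frac f{M_\p}\Big).
\end{equation}

For $\p\in\unitq$ and $F\in L^2(\unitq)$, define $\Pi_\p F:(-1,1)\to\R^3$ by
\[
\Pi_\p F(r)=\frac1{s\,\mu(r)}\;\E\big[F((r+s\n)\p)\,\n\big].
\]
On such functions, $\LL$, $a(h,\cdot)$ and $(k,\cdot)$ act component by component. If $k$ is a scalar function with $(k,k)<\infty$, the formula for $\ud\q$ in Eq.~\eqref{eq:laplace} gives
\begin{equation}\label{eq:duality}
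4\pi\,(k,\Pi_\p F)=\int_\unitq F(\q)\,\psi_k(\q\p^*)\,\ud\q,\qquad
\psi_k(\q):=k(\Real\q)\,\Ima\q .
\end{equation}
The integrals converge absolutely, because $\int_\unitq|\psi_k|^2\,\ud\q=4\pi\int_{-1}^1k^2s^3\,\ud r<\infty$.

\subsection{The collision term}\label{sec:collision}

\begin{proposition}[Average of the collision operator]\label{prop:collision}
Let $f\in C^2(\unitq)$ and $\p\in\unitq$. Then:
\begin{itemize}
\item[i)] $\Pi_\p C_\p f=\LL\,\Pi_\p f$;
\item[ii)] if $\p$ is an eigenvector of $Q_f$, then $(h,\Pi_\p C_\p f)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $u=f/M_\p$, $g=\Pi_\p f$ and $U=\E[u\,\n]=sg$.

\medskip\noindent\textbf{Proof of point i).}
We multiply the second formula of Eq.~\eqref{eq:laplace} by $s^2\n$ and average. Since $\Delta_\n$ is symmetric and $\Delta_\n\n=-2\n$, we get
\[
w\,\Pi_\p C_\p f=s\,(s^3\mu U')'-2\mu U .
\]
From $s'=-r/s$ we have $s^3\mu U'=s^4\mu g'-rs^2\mu g$, and
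\begin{align*}
s\,(s^4\mu g')'&=(s^2wg')'+rwg',\\
s\,(rs^2\mu g)'+2\mu U&=rwg'+s\mu\Big(s^2-2r^2+\frac4d\,r^2s^2+2\Big)g
=rwg'+\Big(3+\frac4d\,r^2\Big)wg .
\end{align*}
The difference of these two lines is $w\LL g$.

\medskip\noindent\textbf{Proof of point ii).}
We take $g$ as a test function in Eq.~\eqref{eq:weak}. By point i), an integration by parts, Eq.~\eqref{eq:weak} and Eq.~\eqref{eq:duality},
\[
(h,\Pi_\p C_\p f)=(h,\LL g)=-a(h,g)=(r,g)
=\frac1{4\pi}\int_\unitq f\,(\q\cdot\p)\,\Ima(\q\p^*)\,\ud\q .
\]
The last integral is $\Ima\big((Q_f\p)\p^*\big)$. It vanishes when $Q_f\p$ is a real multiple of $\p$.

It remains to check that the components of $g$ lie in $H$ and that there is no boundary term. The function $u$ is Lipschitz, the sphere $\{(r+s\n)\p:\n\in\mathbb{S}^2\}$ has radius $s$, and $\E[\n]=0$; hence $U=\mathcal{O}(s)$. Also $U'=\mathcal{O}(1/s)$, because $|\pa_r(r+s\n)|=1/s$. Therefore
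\[
g=\frac Us=\mathcal{O}(1),\qquad g'=\frac{U'}s+\frac{rU}{s^3}=\mathcal{O}(s^{-2}),
\]
and the components of $g$ are in $H$. On a compact subinterval of $(-1,1)$, the integration by parts produces the boundary term $s^2w\,h\,g'=\mathcal{O}(s^3|h|)$. If $s^3|h|$ were bounded below by some $c>0$ near an endpoint, then $s^3h^2\ge c^2s^{-3}$ would not be integrable there, contrary to $h\in H$. So the boundary term tends to zero along a suitable sequence of intervals exhausting $(-1,1)$. As $(h,\LL g)$ and $a(h,g)$ converge absolutely, this ends the proof.
\end{proof}

\subsection{The transport term}\label{sec:transport}

\begin{proposition}[Average of the transport term]\label{prop:transport}
Let $\rho$ and $\bq$ be of class $C^1$. Let $\Omega=\eone(\bq)$, and let $A$ be the matrix with columns $\pa_{x_j,\rel}\bq$, $j=1,2,3$. Then
\[
\Pi_\bq\,T(\rho M_\bq)=\frac{4r}{3d}\,S(\theta),
\]
where
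\begin{equation}\label{eq:S}
S(\theta)=\rho\Big(\pa_{t,\rel}\bq+\frac{1+4\cos\theta}5\,A\Omega\Big)+\frac d2\,\Omega\times\nabla_x\rho
+\frac{1-\cos\theta}5\,\rho\,\big(A^t\Omega+(\tr A)\,\Omega\big).
\end{equation}
\end{proposition}

\begin{proof}
We differentiate $\rho\,\mu(\q\cdot\bq)$ at fixed $\q$, and then use the coordinates \eqref{eq:polar} with $\p=\bq$. Since $\q\cdot\pa\bq=(\q\bq^*)\cdot\pa_\rel\bq=s\,\n\cdot\pa_\rel\bq$, we find
\[
\frac1\mu\,T(\rho M_\bq)=\pa_t\rho+\eone(\q)\cdot\nabla_x\rho+\frac{4rs}d\,\rho\;\n\cdot\big(\pa_{t,\rel}\bq+A\,\eone(\q)\big).
\]
Only the part that is odd in $\n$ contributes to $\Pi_\bq$. By Eq.~\eqref{eq:rodrigues}, this part is
\[
\frac{4rs}d\Big\{\n\cdot\Big(\frac d2\,\Omega\times\nabla_x\rho+\rho\,\pa_{t,\rel}\bq+\rho\cos\theta\,A\Omega\Big)
+\rho\,(1-\cos\theta)(\n\cdot\Omega)(\n\cdot A\n)\Big\}.
\]
We multiply by $\n/s$ and apply Eq.~\eqref{eq:moments}. The result follows, since $\cos\theta+\frac15(1-\cos\theta)=\frac15(1+4\cos\theta)$.
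\end{proof}

\subsection{The macroscopic limit}\label{sec:limit}

\begin{proof}[Proof of Th.~\ref{th:main}]
Fix $(t,x)$ and set $\p^\eps=\bq_{f^\eps}$. By Eq.~\eqref{eq:FP}, the kinetic equation is
\begin{equation}\label{eq:G}
G^\eps:=Tf^\eps-R^\eps=\frac D{4\eps}\,C_{\p^\eps}f^\eps .
\end{equation}
Since $\unitq$ is compact, we may pass to a subsequence along which $\p^\eps$ tends to some $\p\in\unitq$.

\medskip\noindent\textbf{The form of the limit.}
As $1/M_{\p^\eps}\to1/M_\p$ uniformly, $u^\eps=f^\eps/M_{\p^\eps}$ converges weakly to $f/M_\p$. Both $u^\eps$ and $G^\eps$ are bounded in $L^2(\unitq)$, so Eq.~\eqref{eq:G} gives
\[
\frac D4\int_\unitq M_{\p^\eps}|\nabla_\q u^\eps|^2\,\ud\q=-\eps\int_\unitq G^\eps u^\eps\,\ud\q\longrightarrow0 .
\]
Since $M_{\p^\eps}\ge\mu(0)>0$, the distributional gradient of $f/M_\p$ is zero. Thus $f=\rho M_\p$ with $\rho\geq0$ independent of $\q$, which is the first assertion.

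From now on $f=\rho M_\bq$ with $\rho$ and $\bq$ of class $C^1$, and $G^\eps$ converges weakly to $Tf$ by (A2).

\medskip\noindent\textbf{The equation for $\rho$.}
The right-hand side of Eq.~\eqref{eq:G} is a divergence, so $\int G^\eps\,\ud\q=0$. In the limit,
\[
\pa_t\rho+\nabla_x\cdot\Big(\rho\int_\unitq\eone(\q)M_\bq\,\ud\q\Big)=0 .
\]
In the coordinates centred at $\bq$, Eqs.~\eqref{eq:rodrigues}--\eqref{eq:moments} give $\E[\eone(\q)]=\frac23(\frac12+\cos\theta)\,\eone(\bq)$. The probability measure $M_\bq\,\ud\q$ is proportional to $m(\theta)\sin^2(\theta/2)\,\ud\theta\,\ud\n$. By the symmetry $\theta\mapsto2\pi-\theta$, the integral above is $c_1\eone(\bq)$, and we obtain Eq.~\eqref{eq:mass}.

\medskip\noindent\textbf{The equation for $\bq$.}
If $\rho(t,x)=0$, then $\nabla_x\rho(t,x)=0$ because $\rho\geq0$, and Eq.~\eqref{eq:attitude} holds trivially. Otherwise $M_\p=M_\bq$, and comparing the points of maximum gives $\p=\pm\bq$. Changing the sign of $\p^\eps$ does not affect Eq.~\eqref{eq:G}, so we may assume that $\p^\eps\to\bq$.

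By Eq.~\eqref{eq:G} and Prop.~\ref{prop:collision}~ii), we have $(h,\Pi_{\p^\eps}G^\eps)=0$ for every $\eps$. Translations act continuously on $L^2(\unitq)$, so $\psi_h(\,\cdot\,(\p^\eps)^*)\to\psi_h(\,\cdot\,\bq^*)$ strongly, and we can pass to the limit through Eq.~\eqref{eq:duality}. With Prop.~\ref{prop:transport}, this yields
\[
0=(h,\Pi_\bq Tf)=\frac4{3d}\int_{-1}^1S(\theta)\,r\,h\,w\,\ud r=\frac4{3dZ}\int_0^\pi S(\theta)\,W(\theta)\,\ud\theta .
\]
For the last equality we used that $rh$, $w$ and $\cos\theta=2r^2-1$ are even in $r$, and that $|\ud r|=\frac s2\,\ud\theta$. The same change of variable gives $\int_0^\pi W\,\ud\theta=Z\,(r,h)$, which is non-zero by Lem.~\ref{lem:h}. Hence $\langle S\rangle_W=0$, that is,
\[
\rho\,\big(\pa_{t,\rel}\bq+c_2A\Omega\big)+c_3\,\Omega\times\nabla_x\rho+c_4\,\rho\,\big(A^t\Omega+(\tr A)\,\Omega\big)=0 .
\]
By the definition of $A$,
\[
A\Omega=\big((\Omega\cdot\nabla_x)\bq\big)\bq^*,\qquad
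A^t\Omega=\nabla_{x,\rel}\bq\;\Omega,\qquad
\tr A=\nabla_{x,\rel}\cdot\bq .
\]
Multiplying on the right by $\bq$, we obtain Eq.~\eqref{eq:attitude}.
\end{proof}

\section{Comparison with the proofs in Refs.~\cite{DF,DFMT,notes}}\label{sec:comparison}

\subsection{What is taken from earlier work}

The statement, the equation for $h$, the formulation \eqref{eq:FP} with its dissipation identity, and the use of Eq.~\eqref{eq:rodrigues} together with parity all come from Ref.~\cite{DFMT}. The components of $\psi_h(\,\cdot\,\p^*)$ are the non-constant GCI found there, and Prop.~\ref{prop:collision}~ii) is the cancellation for which the GCI were designed in Ref.~\cite{DM}. Separation of variables is applied to the equation for the invariants already in Ref.~\cite{DM}. Vector-valued invariants appear in Refs.~\cite{ABCD,DMA}, and isotropic moments like those of Eq.~\eqref{eq:moments} are used in Ref.~\cite{DMA}.

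\subsection{What is no longer needed}

\paragraph{The elliptic theory on the group.}
In \cite[Sec.~4.3]{DFMT}, the GCI are characterised by duality as solutions of an elliptic equation on $\unitq$, which is solved with the Poincar\'e inequality and the Lax--Milgram theorem. An ansatz then leads to Eq.~\eqref{eq:ode}, which is solved in its turn. A Hardy-type estimate shows that the two solutions agree, and a maximum principle gives the sign of $h$. For the Fokker--Planck model, Ref.~\cite{notes} also goes through the adjoint equation and the Lax--Milgram theorem, while Ref.~\cite{DF} determines the GCI by means of a maximal torus and the Weyl group.

Of these steps we retain only the existence of $h$, without which the theorem cannot be stated. The reason is that $\psi_h$ is never differentiated on $\unitq$. We only need it to be square integrable, and this is part of the definition of $H$.

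\paragraph{The spectral analysis of the equilibria.}
In \cite[Sec.~4.2]{DFMT}, the second moment of $M_\bq$ is diagonalised, and a monotonicity argument in $d$ shows that $\bq$ is its leading eigenvector. This underlies the convergence of $\bq_{f^\eps}$ to $\pm\bq$. Here the convergence comes from the compactness of $\unitq$, and we use only that $\bq_{f^\eps}$ is some unit eigenvector of $Q_{f^\eps}$.

\paragraph{The term-by-term computation.}
In \cite[Sec.~4.4]{DFMT}, the equation for $\bq$ is assembled from four integrals over $\unitq$, two of which are split further, with the help of a diagonalisation and four auxiliary constants. Ref.~\cite{DF}, which covers all dimensions, uses representation theory and Weyl's integration formula at this stage. Here the whole equation appears in Eq.~\eqref{eq:S}, before any integration in the angle.

\begin{remark}[Role of the collision operator]
Prop.~\ref{prop:transport} does not involve $\Gamma$, whose only role in Eq.~\eqref{eq:attitude} is to select the weight $W$. For the jump model of Ref.~\cite{notes}, the operator $C_\p f$ is replaced by $(\int f\,\ud\q)M_\p-f$, whose image under $\Pi_\p$ is $-\Pi_\p f$. Then $\LL$ becomes $-\Id$ and $h(r)$ becomes $-r$. This accounts for the fact, observed in Ref.~\cite{notes}, that the two models have the same macroscopic equations up to the values of the constants.
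\end{remark}

\section{Conclusion}

We have derived the SOHQ and its four constants by averaging the kinetic equation over the axis of rotation. After this average, the equation for the mean attitude is the solvability condition of a one-dimensional problem with a linear constraint. As in Ref.~\cite{DFMT}, the result identifies the limit of a convergent family of solutions; the existence and the convergence of such a family are assumed.

\appendix

\section{Unitary quaternions: three classical formulas}\label{app}

\paragraph{Proof of Eq.~\eqref{eq:laplace}.}
Right multiplication by $\p$ is an isometry, so we may take $\p=1$. The vector $\pa_r(r+s\n)=1-(r/s)\n$ has length $1/s$ and is orthogonal to the sphere $\{r+s\n:\n\in\mathbb{S}^2\}$, which has radius $s$. The metric is therefore $s^{-2}\ud r^2+s^2g_{\mathbb{S}^2}$, with $g_{\mathbb{S}^2}$ the metric of the unit sphere. Its volume element and divergence are those of Eq.~\eqref{eq:laplace}.

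\paragraph{Proof of Eq.~\eqref{eq:rodrigues}.}
For $\xi,\eta\in\R^3$ the quaternion product is $\xi\eta=-\xi\cdot\eta+\xi\times\eta$. Hence $\n\Omega-\Omega\n=2\,\n\times\Omega$ and $\n\Omega\n=\Omega-2(\n\cdot\Omega)\n$, so that
\[
\eone(\q)=(r+s\n)\,\Omega\,(r-s\n)=(r^2-s^2)\,\Omega+2rs\;\n\times\Omega+2s^2(\n\cdot\Omega)\,\n .
\]
Finally, $r^2-s^2=\cos\theta$ and $2s^2=1-\cos\theta$.

\paragraph{Proof of Eq.~\eqref{eq:moments}.}
For a unit vector $\xi$, the variable $\n\cdot\xi$ is uniformly distributed on $[-1,1]$. So $\E[(\n\cdot\xi)^2]=|\xi|^2/3$ and $\E[(\n\cdot\xi)^4]=|\xi|^4/5$ for every $\xi\in\R^3$. By polarisation,
\[
\E[n_in_j]=\frac{\delta_{ij}}3,\qquad
\E[n_in_jn_kn_l]=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{15}.
\]
Contracting the first identity with $\xi_j$ and the second with $\xi_jA_{kl}$ gives Eq.~\eqref{eq:moments}.

\end{document}
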